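\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{genusthm}{Genus Theorem}
\newtheorem*{holthm}{Holonomy Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Prim}{\mathsf{RP}}
\newcommand{\Hol}{\mathsf{Hol}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\title{The genus of a random square-tiled surface, without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shrestha's local central limit theorem for the genus of a random square-tiled surface, including the asymptotics of the mean and variance. Computing one trace in two ways writes the law of a random commutator as the uniform law on the alternating group plus an explicit signed sum of permutations. We bound that sum by counting its terms. No characters, symmetric functions or large deviation estimates are needed. The same formula yields Shrestha's theorem on holonomy vectors, with a smaller error term for visibility.
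\end{abstract}
\maketitle

A \emph{square-tiled surface} (STS) is obtained from $n$ unit squares and two permutations $\sigma,\tau\in S_n$. The right side of square $i$ is glued by a translation to the left side of square $\sigma(i)$, and its top to the bottom of square $\tau(i)$. Call the result $S(\sigma,\tau)$. Throughout, $n\ge2$, and a \emph{random} STS is given by independent uniform $\sigma$ and $\tau$. Shrestha \cite{Shr} described the topology and geometry of this surface through the character theory of $S_n$. Here we prove his two named theorems by linear algebra and counting.

\subsection*{Genus of random STSs}
Let $G_n=1-\chi(S(\sigma,\tau))/2$, which is the genus whenever the surface is connected. Put
\[
A(n)=\sum_{k=1}^n\frac1k,\qquad B(n)=\sum_{k=1}^n\Big(\frac1k-\frac1{k^2}\Big).
\]
The main result of \cite{Shr} is the following.

\begin{genusthm}
Let $a>0$. For all integers $\ell\equiv n \pmod 2$ with $|\ell-A(n)|\le a\sqrt{B(n)}$,
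\[
\Pr\Big[G_n=\frac n2-\frac\ell2+1\Big]=\frac{2+O(1/\sqrt{\log n})}{\sqrt{2\pi B(n)}}\exp\Big(-\frac{(\ell-A(n))^2}{2B(n)}\Big),
\]
where the implied constant depends only on $a$. Moreover, $G_n$ is asymptotically normal and, with $\gamma$ denoting Euler's constant,
\[
\EE[G_n]=\frac n2-\frac{\log n}2-\frac\gamma2+1+o(1),\qquad
\Var[G_n]=\frac{\log n}4+\frac\gamma4-\frac{\pi^2}{24}+o(1).
\]
\end{genusthm}

The error term is printed as $O(\sqrt{\log n})$ in \cite{Shr}. We prove the stronger form above, which is the one intended there.

The genus distribution was first found by Lechner \cite{Lech}. Shrestha's proof of the local theorem follows the method of Chmutov--Pittel \cite{CP}. It combines Frobenius's character formula for commutators \cite{Frob}, the Diaconis--Shahshahani upper bound lemma \cite{DS}, and the Liebeck--Shalev estimate for character degrees \cite{LS}. The mean and variance need a second argument, modeled on Fleming--Pippenger \cite{FP}. There, Schur functions and the hook formulas give a generating function, which gives a tail bound, which allows the moments to be truncated. Character estimates also underlie the equidistribution theorem of Garion--Shalev for commutators \cite{GS}, the later work on a restricted model of STSs \cite{FSSVZ}, and the results of Teyssier--Th\'evenin on random maps \cite{TT}. For unrestricted gluings of polygons, Budzinski--Curien--Petri \cite{BCP} avoid characters by exploring the surface. Their theorem on the vertex count is a total variation limit without a rate.

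Our proof replaces both of Shrestha's arguments with one. Proposition \ref{prop:formula} expresses the law of the commutator as a sum over Young diagrams. Each diagram contributes a set of permutations with weights $\pm1/n!$, and the size of this set is a product of factorials. The single row and the single column together give the uniform law on $A_n$. Lemma \ref{lem:count} shows that the other sets are small, so we can ignore their signs. This controls point probabilities and moments at once. Every step is proved below, including the local limit theorem for uniform permutations that \cite{Shr} quotes. We use nothing deeper than Stirling's formula and Fourier inversion.

The algebra involved is classical. Lemma \ref{lem:young} is the basic lemma on Young symmetrizers \cite[\S4.2]{FH}. Proposition \ref{prop:formula} can also be obtained by substituting into Frobenius's formula the expression for normalized characters in F\'eray--\'Sniady \cite[Theorem 4]{FS}, who used Young symmetrizers to bound characters. Lemma \ref{lem:count} takes the place of the Liebeck--Shalev estimate. Its proof sorts diagrams by their first row, as in \cite{DS}, and a similar ratio of factorials appears in the virtual degrees of Larsen--Shalev \cite{LaS}. Our contribution is the observation that a direct trace computation and a count of terms suffice for the whole theorem.

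\subsection*{Holonomy of random STSs}
Let $\Hol(S)$ be the set of displacement vectors of the saddle connections of $S$, and let $\Prim$ be the set of primitive vectors in $\ZZ^2$. Following \cite{Shr}, $S$ is a \emph{visibility torus} if $\Hol(S)\supseteq\Prim$, and a \emph{holonomy torus} if equality holds.

\begin{holthm}
A random STS with $n$ squares is a holonomy torus with probability $1/e+O(1/n)$. It is a visibility torus with probability at least $1-2^n/\lceil n/2\rceil!$.
\end{holthm}

This is proved in \cite{Shr} with the weaker bound $1-O(n2^{-n/2})$ in the second statement. The geometric criteria behind it are due to Shrestha--Wang \cite{SW}, and we reprove them in the form we need. They concern the fixed points of a random commutator, for which see also Fulman \cite{Ful}.

Section \ref{sec:background} collects standard facts, with proofs. Section \ref{sec:topology} proves the Genus Theorem, and Section \ref{sec:geometry} proves the Holonomy Theorem. We do not treat the extension to other polygons given in \cite{Shr}.

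\section{Background}\label{sec:background}

\subsection{Genus from the permutations}
Start in square $i$ and circle its lower left corner by moving down, left, up and right. After an angle $2\pi$ we are at the lower left corner of square $[\sigma,\tau](i)$, where $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$. So the vertices of angle $2\pi d$ correspond to the $d$-cycles of $[\sigma,\tau]$. Write $\cyc$ for the number of cycles and put $C_n=\cyc([\sigma,\tau])$. There are $n$ faces and $2n$ edges, so
\begin{equation}\label{eq:euler}
G_n=\frac n2-\frac{C_n}2+1 .
\end{equation}
Since $\sgn(w)=(-1)^{n-\cyc(w)}$ and commutators are even, $C_n\equiv n\pmod2$.

\subsection{Permutation statistics}
Inside a probability or an expectation, $w$ always denotes a uniform element of $S_n$. Let $K_n=\cyc(w)$, and abbreviate $A=A(n)$ and $B=B(n)$. A permutation is built by inserting each letter $k$ in turn, either as a new cycle or after one of the $k-1$ earlier letters. Hence $K_n=\xi_1+\dots+\xi_n$ with independent Bernoulli variables $\xi_k$ of mean $1/k$. In particular $\EE[K_n]=A$ and $\Var[K_n]=B$.

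\begin{lemma}\label{lem:moments}
We have $\EE[K_n^4]=O(\log^4n)$, and $\EE[\sgn(w)K_n^j]=O(1/n)$ for $j=1,2$.
\end{lemma}
\begin{proof}
The $r$th factorial moment of $K_n$ is the sum of $1/(k_1\cdots k_r)$ over distinct $k_1,\dots,k_r\le n$. It is at most $A^r$, which gives the first claim. Next,
\[
\EE\big[(t-1)^{K_n}\big]=\frac{(t-1)\,t\,(t+1)\cdots(t+n-2)}{n!}.
\]
The absolute values of the coefficients on the right sum to at most $2(n-1)!/n!=2/n$. The coefficient of $t^j$ on the left is $\pm\EE\big[\sgn(w)\binom{K_n}j\big]$. The second claim follows, as $K_n^2=2\binom{K_n}2+K_n$.
\end{proof}

The next estimate is well known (see \cite{Can}), and we include the usual proof.

\begin{lemma}\label{lem:llt}
Uniformly in $\ell\in\ZZ$,
\[
\Pr[K_n=\ell]=\frac{e^{-(\ell-A)^2/(2B)}}{\sqrt{2\pi B}}+O(1/B).
\]
\end{lemma}
\begin{proof}
Let $v_k=\Var[\xi_k]\le1/4$, $\phi_k(t)=\EE[e^{\ii t(\xi_k-1/k)}]$ and $\psi_k(t)=e^{-v_kt^2/2}$. Suppose $|t|\le\pi$. Since $|\phi_k(t)|^2=1-4v_k\sin^2(t/2)\le e^{-4v_kt^2/\pi^2}$, both $|\phi_k|$ and $\psi_k$ are at most $e^{-v_kt^2/5}$. By Taylor's theorem, both $\phi_k$ and $\psi_k$ are within $v_k|t|^3/6$ of $1-v_kt^2/2$. Changing one factor at a time gives
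\[
\Big|\prod_k\phi_k(t)-e^{-Bt^2/2}\Big|\le\sum_k\frac{v_k|t|^3}3\,e^{-(B-v_k)t^2/5}\le B|t|^3e^{-Bt^2/5}.
\]
By Fourier inversion, the probability and the Gaussian term in the statement are respectively
\[
\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\ii t(\ell-A)}\prod_k\phi_k(t)\,dt
\qquad\text{and}\qquad
\frac1{2\pi}\int_{\RR}e^{-\ii t(\ell-A)}e^{-Bt^2/2}\,dt .
\]
They differ by at most $\int_\RR B|t|^3e^{-Bt^2/5}dt+\int_{|t|>\pi}e^{-Bt^2/2}dt=O(1/B)$.
\end{proof}

\subsection{Tools from Young diagrams}
For each partition $\lambda\vdash n$, fix a filling of its diagram by $1,\dots,n$. The row lengths are $\lambda_1\ge\lambda_2\ge\cdots$, numbered from the top, and the column lengths are $\lambda'_1\ge\lambda'_2\ge\cdots$. Let $R_\lambda$ be the subgroup of $S_n$ preserving each row, and $Q_\lambda$ the subgroup preserving each column. In the group algebra $\RR S_n$ put
\[
a_\lambda=\sum_{\rho\in R_\lambda}\rho,\qquad b_\lambda=\sum_{\kappa\in Q_\lambda}\sgn(\kappa)\kappa,\qquad y_\lambda=a_\lambda b_\lambda .
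\]
As $R_\lambda\cap Q_\lambda=\{1\}$, the products $\rho\kappa$ are distinct. So the identity has coefficient $1$ in $y_\lambda$, and the set $R_\lambda Q_\lambda\subseteq S_n$ has density
\[
\delta_\lambda=\frac{\prod_i\lambda_i!\,\prod_j\lambda'_j!}{n!}.
\]
Let $r_\lambda(j)$ be the index of the row containing $j$, and put $h(\lambda)=\sum_jr_\lambda(j)$.

\begin{lemma}[Young]\label{lem:young}
Let $w\in S_n$ and $h(\lambda)\le h(\mu)$. If $a_\lambda wb_\mu\ne0$, then $\lambda=\mu$ and $a_\lambda wb_\lambda=\pm y_\lambda$.
\end{lemma}
\begin{proof}
Suppose $w$ sends two entries of a column of $\mu$ into one row of $\lambda$, and let $t$ be their transposition. Then $a_\lambda wb_\mu=a_\lambda(wtw^{-1})wb_\mu=a_\lambda wtb_\mu=-a_\lambda wb_\mu$, a contradiction. So $r_\lambda\circ w$ is injective on each column of $\mu$. Replacing $w$ by $w\kappa$ with $\kappa\in Q_\mu$ affects only the sign, so we may assume that $r_\lambda\circ w$ increases down each column. Then $r_\lambda(w(j))\ge r_\mu(j)$ for all $j$. Since $h(\lambda)\le h(\mu)$, all of these are equalities. Thus $\lambda=\mu$ and $w\in R_\lambda$.
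\end{proof}

\section{Proof of the topological results}\label{sec:topology}

We begin with an exact formula for the law of the commutator. A \emph{class function} is a function $S_n\to\RR$ that is constant on conjugacy classes. It takes the same value at $w$ and $w^{-1}$, since these are conjugate.

\begin{proposition}[Law of the commutator]\label{prop:formula}
For every class function $f$,
\[
\EE\big[f([\sigma,\tau])\big]=\frac1{n!}\sum_{\lambda\vdash n}\theta_\lambda,
\qquad\text{where}\quad
\theta_\lambda=\sum_{\rho\in R_\lambda,\ \kappa\in Q_\lambda}\sgn(\kappa)f(\rho\kappa).
\]
\end{proposition}
\begin{proof}
Let $Z$ be the center of $\RR S_n$. The class sums form a basis of $Z$, so its dimension is the number of partitions of $n$. The map $x\mapsto\bar x=\frac1{n!}\sum_\tau\tau x\tau^{-1}$ projects $\RR S_n$ onto $Z$. Put $z=\sum_wf(w)w\in Z$. We compute the trace of $L(x)=z\bar x$ on $\RR S_n$ in two ways.

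The coefficient of $\sigma$ in $z\tau\sigma\tau^{-1}$ is $f([\sigma,\tau])$. So, in the basis of permutations, the trace is $\frac1{n!}\sum_{\sigma,\tau}f([\sigma,\tau])=n!\,\EE[f([\sigma,\tau])]$.

On the other hand, $zy_\lambda=a_\lambda zb_\lambda$ is a multiple of $y_\lambda$ by Lemma \ref{lem:young}. Comparing coefficients of the identity gives $zy_\lambda=\theta_\lambda y_\lambda$, and hence $L(\bar y_\lambda)=\theta_\lambda\bar y_\lambda$. Since $L$ has its image in $Z$, its trace is $\sum_\lambda\theta_\lambda$, provided that the $\bar y_\lambda$ form a basis of $Z$.

Each $\bar y_\lambda$ is nonzero, because the identity has coefficient $1$ in it. Let $\lambda\ne\mu$, say with $h(\lambda)\le h(\mu)$. Lemma \ref{lem:young} gives $y_\lambda\tau y_\mu=a_\lambda(b_\lambda\tau a_\mu)b_\mu=0$ for all $\tau$, so $\bar y_\lambda\bar y_\mu=0$. The coefficient of the identity in a product of two central elements is the dot product of their coefficient vectors. So the $\bar y_\lambda$ are pairwise orthogonal, and there are $\dim Z$ of them.
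\end{proof}

The diagrams $(n)$ and $(1^n)$ have $\delta_\lambda=1$. Write $\sum^*_\lambda$ for a sum over the other partitions of $n$.

\begin{lemma}[Counting the other terms]\label{lem:count}
We have $\sum^*_\lambda\sqrt{\delta_\lambda}=O(n^{-1/2})$, and consequently $\sum^*_\lambda\delta_\lambda=O(1/n)$.
\end{lemma}
\begin{proof}
Let $T_n=\sum_{\lambda\vdash n}\sqrt{\delta_\lambda}$, so that the first sum is $T_n-2$. Transposing a diagram preserves $\delta_\lambda$, and $\lambda_1\lambda'_1\ge n$. At the cost of a factor $2$, we may therefore sum only over diagrams whose first row has length $m$ with $\sqrt n\le m<n$. Deleting that row leaves a partition $\nu$ of $k=n-m$, which determines $\lambda$. By the AM--GM inequality and Stirling's formula,
\[
\frac{\delta_\lambda}{\delta_\nu}=\frac{\lambda'_1\cdots\lambda'_m}{\binom nm}\le\frac{(n/m)^m}{\binom nm}=O\big(\sqrt k\,(k/n)^k\big).
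\]
If $k\le n/2$, then $(k/n)^k\le k2^{1-k}/n$. Otherwise $(k/n)^k\le e^{-mk/n}\le e^{-\sqrt n/2}$. So the square roots of the displayed bounds have sum $O(n^{-1/2})$ over $k$, and for an absolute constant $M$,
\[
T_n-2\le Mn^{-1/2}\max_{k<n}T_k .
\]
Once $n\ge4M^2$ this gives $T_n\le2+\frac12\max_{k<n}T_k$, so $(T_n)$ is bounded by induction. The last display now proves the first claim, and squaring proves the second.
\end{proof}

\begin{corollary}\label{cor:compare}
For every class function $f$,
\[
\EE\big[f([\sigma,\tau])\big]=\EE\big[(1+\sgn w)f(w)\big]+O\Big(\min\Big\{\frac{\max|f|}n,\ \sqrt{\frac{\EE[f(w)^2]}n}\Big\}\Big),
\]
with an absolute implied constant.
\end{corollary}
\begin{proof}
In Proposition \ref{prop:formula}, the diagrams $(n)$ and $(1^n)$ give the main term. For any $\lambda$,
\begin{equation}\label{eq:trivial}
\frac{|\theta_\lambda|}{n!}\le\frac1{n!}\sum_{w\in R_\lambda Q_\lambda}|f(w)| .
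\end{equation}
This is at most $\delta_\lambda\max|f|$, and by Cauchy--Schwarz at most $\sqrt{\delta_\lambda\EE[f(w)^2]}$. Now apply Lemma \ref{lem:count}.
\end{proof}

\subsection{Moments of the vertex count}
Take $f=\cyc^j$ with $j=1,2$ in Corollary \ref{cor:compare}, and use the second error bound. By Lemma \ref{lem:moments},
\[
\EE[C_n^j]=\EE[K_n^j]+O(n^{-1/2}\log^jn).
\]
Therefore
\begin{equation}\label{eq:meanvar}
\EE[C_n]=A+O(n^{-1/2}\log n),\qquad \Var[C_n]=B+O(n^{-1/2}\log^2n).
\end{equation}

\subsection{The Genus Theorem}
\begin{proof}[Proof of the Genus Theorem]
We have $A=\log n+\gamma+o(1)$ and $B=A-\pi^2/6+o(1)$. So \eqref{eq:euler} and \eqref{eq:meanvar} give the mean and variance of $G_n$.

Now let $\ell\equiv n\pmod2$, and let $f$ be the indicator of having $\ell$ cycles. All permutations with $\ell$ cycles are even, so Corollary \ref{cor:compare} and Lemma \ref{lem:llt} give
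\begin{equation}\label{eq:local}
\Pr[C_n=\ell]=2\Pr[K_n=\ell]+O(1/n)=\frac{2e^{-(\ell-A)^2/(2B)}}{\sqrt{2\pi B}}+O(1/B).
\end{equation}
If $|\ell-A|\le a\sqrt B$, the exponential is at least $e^{-a^2/2}$. The relative error is then $O(B^{-1/2})=O(1/\sqrt{\log n})$, with a constant depending only on $a$. By \eqref{eq:euler}, this is the local statement.

Finally, sum \eqref{eq:local} over those $\ell\equiv n\pmod2$ for which $(\ell-A)/\sqrt B$ lies in a fixed bounded interval. Up to $O(B^{-1/2})$, the result is a Riemann sum of mesh $2/\sqrt B$ for the standard normal density. Hence $C_n$, and with it $G_n$, is asymptotically normal.
\end{proof}

\section{Proof of the geometric result}\label{sec:geometry}

A vertex is \emph{regular} if its angle is $2\pi$, and is a \emph{cone point} otherwise. A \emph{saddle connection} is a straight segment between cone points with none in its interior. (In \cite{Shr}, a component without cone points is given a marked point instead. This convention does not affect our argument.) Let $F$ be the number of regular vertices, which is the number of fixed points of $[\sigma,\tau]$.

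\begin{lemma}[cf.\ Shrestha--Wang \cite{SW}]\label{lem:geom}
Let $S=S(\sigma,\tau)$.
\begin{enumerate}
\item If $F<n/2$, then $S$ is a visibility torus.
\item If $F=0$, then $S$ is a holonomy torus.
\item If $S$ is connected and $0<F<n$, then $S$ is not a holonomy torus.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v\in\Prim$. Exactly $n$ segments with displacement $v$ start at a vertex. Each ends at a vertex and meets none in between. A regular vertex starts one of them and ends one of them, so at least $n-2F>0$ are saddle connections.

(2) Every vertex is a cone point, so no saddle connection passes through a vertex. Hence $\Hol(S)\subseteq\Prim$, and (1) gives equality.

(3) Some edge leads from a cone point to a regular vertex. Let $v$ be its displacement, and continue in direction $v$ for as long as the vertices met are regular. No regular vertex is met twice, because each has only one incoming edge in direction $v$ and we started at a cone point. So we reach a cone point after $k\ge2$ edges, and $kv\in\Hol(S)\smallsetminus\Prim$.
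\end{proof}

\begin{proof}[Proof of the Holonomy Theorem]
(\emph{Visibility}) A uniform permutation has at least $r$ fixed points with probability at most $\binom nr(n-r)!/n!=1/r!$. There are at most $2^n$ partitions of $n$, so Proposition \ref{prop:formula} and \eqref{eq:trivial} give
\[
\Pr[F\ge n/2]\le\frac{2^n}{\lceil n/2\rceil!}.
\]
Part (1) of Lemma \ref{lem:geom} completes the proof.

(\emph{Holonomy}) If $S(\sigma,\tau)$ is disconnected, then $\sigma$ and $\tau$ preserve a common set of some size $k$ with $1\le k\le n/2$. This has probability at most $\sum_{1\le k\le n/2}\binom nk^{-1}=O(1/n)$. Also $\Pr[F=n]=O(1/n)$ by the last display. By parts (2) and (3) of Lemma \ref{lem:geom}, the probability of a holonomy torus is thus $\Pr[F=0]+O(1/n)$.

Apply Corollary \ref{cor:compare} to the indicator of the derangements. By inclusion--exclusion, their density in $S_n$ is $\sum_{k=0}^n(-1)^k/k!$. The sum of their signs is $\det(J-I)=(-1)^{n-1}(n-1)$, where $J$ is the $n\times n$ matrix of ones. Hence $\Pr[F=0]=1/e+O(1/n)$.
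\end{proof}

\end{document}
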